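\documentclass[amsmath,amssymb,pra,onecolumn]{revtex4-1}
\usepackage{hyperref}

\begin{document}

\title{Reaching the three-mode Heisenberg limit with spin-1 Dicke states\\ from an exactly solvable ramp}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An interferometer with $N$ spin-1 atoms resolves a rotation to $1/(2\sqrt N)$ without entanglement and to the Heisenberg limit $1/(2N)$ at best. Spin-1 Dicke states, made by driving a condensate through a quantum phase transition, have beaten the first of these limits. Even a perfect one misses the second by 3\,dB, and their preparation has relied on numerically tuned ramps. In this theoretical work we remove both restrictions. We solve an exponential ramp of the quadratic Zeeman shift exactly, for every atom number and every ramp rate, and obtain the excitation spectrum as a finite product. We then prove that counting $O(\sqrt N)$ outcoupled atoms, and choosing the rotation axis from the result, asymptotically doubles the Fisher information without post-selection. For lossless atoms and exact counting, the two steps give a precision $[1+o(1)]/(2N)$ whenever the ramp lasts much longer than $\ln N$ spin-mixing times. When noise in the final count dominates, the same feed-forward lowers the variance of the Dicke interferometer by a factor approaching three.
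\end{abstract}

\maketitle

Dicke states \cite{Dicke} have a sharp spin projection and no preferred transverse direction, which makes them sensitive to small tilts. For spin-1/2 particles the balanced one is the twin-Fock state. It gives Heisenberg scaling in theory \cite{Holland} and has surpassed the standard quantum limit (SQL) with atoms \cite{Lucke}.

Spin-1 atoms offer a third mode. We write $|l,m\rangle$ for the state with $\hat{\bf L}^2=l(l+1)$ and $\hat L_z=m$ ($\hbar=1$), and we express the single-shot precision as $\Delta\theta=1/\sqrt F$, with $F$ the Fisher information. The three-mode SQL is $F=4N$, and no state or measurement exceeds the Heisenberg limit $F=4N^2$. Following the proposal of ref.~\cite{ZhangDuan}, Zou \textit{et al.} \cite{Zou} drove $N\approx11700$ atoms through a quantum phase transition (QPT) into the vicinity of $|N,0\rangle$. They measured a precision 2.42\,dB beyond the three-mode SQL. Reinforcement learning later halved the ramp time \cite{Guo}. These ramps are characterized by simulations at chosen $N$. Moreover, their ideal target has only $F=2N(N+1)$.

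This article gives a deterministic protocol, based on the same interaction, which attains $F=[1-o(1)]\,4N^2$. It rests on two results. The first is the excitation spectrum after an exponential ramp, Eq.~(\ref{exact}). To our knowledge it is the first exact solution of a passage through this QPT at arbitrary $N$. The second is a feed-forward bound, Eq.~(\ref{double}), which holds for every state of zero magnetization. Both are proved below. We report no experiment or simulation.

\section*{Exactly solvable passage through the QPT}

In the single-mode description \cite{Law}, a ferromagnetic condensate with $c\equiv|c_2|$ obeys
\begin{equation}\label{H}
H=-\frac{c}{2N}\hat{\bf L}^2-q(t)\hat N_0 .
\end{equation}
The quantum critical point (QCP) lies at $q=2c$. We take
\begin{equation}\label{ramp}
q(t)=q_0e^{-\gamma t},
\end{equation}
with all atoms in $m_F=0$ (the polar state) at $t\to-\infty$. The magnetization remains zero, so the final state is a superposition of the states $|N-2j,0\rangle$ with $0\le j\le n=\lfloor N/2\rfloor$. Let $J$ be the random value of the excitation number $j$ at $t\to+\infty$. For every $N\ge2$ and every $\gamma>0$ we find (\textit{Supporting Information})
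\begin{equation}\label{exact}
\boxed{\;{\rm Prob}(J\le j)=\prod_{i=j+1}^{n}\frac{1-y^{\,i}}{1-y^{\,N+1/2-i}},\qquad y=e^{-h},\quad h=\frac{4\pi c}{N\gamma}.\;}
\end{equation}
The case $j=0$ is the fidelity with the balanced Dicke state. For $\gamma\to0$ it tends to one. For $\gamma\to\infty$ it tends to $2/3$, $2/5$ and $8/35$ at $N=2,3,4$, which are the overlap probabilities of $|N,0\rangle$ with the polar state.

Equation~(\ref{exact}) bounds the mean loss of spin length (\textit{Methods}):
\begin{equation}\label{eps}
1-\frac{\langle l\rangle}{N}\le\epsilon\equiv\frac{\gamma}{2\pi c}\left[1+\ln\left(1+\frac{N\gamma}{4\pi c}\right)\right].
\end{equation}
A real ramp starts in the polar state at a finite $q_i>2c$ and stops at some $q_f>0$, where $q$ is switched to zero. It lasts $T=\gamma^{-1}\ln(q_i/q_f)$. For $\epsilon\le1$ the state it leaves satisfies (\textit{Methods})
\begin{equation}\label{finite}
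\frac{\langle\hat{\bf L}^2\rangle}{N^2}\ge(1-\epsilon)^2-\frac{2q_f}{c}-\frac{(1+1/N)\,c}{\sqrt{q_i(q_i-2c)}} .
\end{equation}

The waveform (\ref{ramp}) contains no reference to the position of the QCP. An error in the overall scale of $q$ only shifts the origin of time, and $\epsilon$ varies slowly with $N$ and $c$. One waveform therefore serves a whole range of atom numbers and interaction strengths. An additive offset of $q$ is not covered by the solution.

\section*{Reaching the Heisenberg limit using spin-1 Dicke state}

The missing factor of two has a geometric origin. The spin of $|N,0\rangle$ is spread around the equator, so only half of $\hat{\bf L}^2$ lies along a fixed axis. Measuring the spin direction would destroy the superposition that makes the state useful. For spin 1, however, one can measure the \emph{axis} of the spin without learning its sign, because the relative phase of the modes $m_F=\pm1$ is twice the azimuth.

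Let $\hat L_\varphi=\hat L_x\cos\varphi+\hat L_y\sin\varphi$, $\hat N_\pm=\hat N_{+1}+\hat N_{-1}$, and
\begin{equation}
\hat Q_\varphi=e^{-2i\varphi}\hat a_1^\dagger\hat a_{-1}+{\rm h.c.}
\end{equation}
The interferometer has three steps.
\begin{enumerate}
\item Two weak pulses transfer each $m_F=\pm1$ atom to either of two analyzers, with probability $f/2$ for each. We call the transferred atoms pilots. Each analyzer mixes its two modes and counts both outputs. The first measures $\hat Q_0$, with result $D_1$, and the second measures $\hat Q_{\pi/4}$, with result $D_2$.
\item The axis $\varphi$ is defined by $D_1+iD_2=|D|e^{2i\varphi}$, with an arbitrary choice if $D=0$. The remaining atoms undergo the unknown rotation $e^{-i\theta\hat L_\varphi}$. If the rotation axis is fixed in the laboratory, a known turn about $z$ first aligns $\varphi$ with it.
\item The $m_F=\pm1$ atoms are counted. The output is the parity of their number, pilots included.
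\end{enumerate}
Every run is kept, and the pilots are included in $N$. For any pure or mixed $N$-atom state with $\hat L_z=0$, the Fisher information of this binary output at $\theta\to0$ obeys (\textit{Methods})
\begin{equation}\label{double}
\boxed{\;F\ge4(1-f)\langle\hat{\bf L}^2\rangle-\frac{64N}{f}.\;}
\end{equation}
A fixed transverse axis gives at most $2\langle\hat{\bf L}^2\rangle$ for the same state. For $N>16$ we choose $f=4/\sqrt N$, which uses at most $4\sqrt N$ pilots on average. The ideal Dicke state then gives $F\ge4N^2(1-8/\sqrt N)$.

The two results combine as follows. Given a time $T$ with $\lambda\equiv cT/\ln N\ge4$, ramp from $q_i=\lambda c$ to $q_f=c/\lambda$. Then (\textit{Methods})
\begin{equation}\label{main}
4N^2\left[1-\frac{4+\ln\lambda}{\lambda}-\frac{8}{\sqrt N}\right]\le F\le4N^2 .
\end{equation}
The Heisenberg limit is thus reached, prefactor included, whenever $N\to\infty$ and $cT/\ln N\to\infty$. The logarithm cannot be avoided. No waveform $q(t)$ makes $\langle\hat{\bf L}^2\rangle$ a fixed fraction of $N^2$ before $cT=\frac12\ln N-O(1)$ (\textit{Methods}).

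Parity readout needs exact counting, but the pilots also help when the final count has an additive noise of standard deviation $\sigma$. In that case we encode $\theta$ with $e^{-i\theta\hat Q_{\varphi+\pi/4}}$ and measure $\hat L_z$. This generator has the same one-atom spectrum $\{1,0,-1\}$ as $\hat L_y$. It therefore describes the same rotation, placed between known one-atom pulses, and has the same SQL. For an arbitrary state with $V=\langle\hat L_z^2\rangle$ and exactly counted pilots, error propagation at $\theta=0$ gives (\textit{Methods})
\begin{equation}\label{noisy}
(\Delta\theta)^2\le\frac{\sigma^2+(1-f)^2V+f(1-f)\langle\hat N_\pm\rangle}{4(1-f)^2\big[\langle\hat N_\pm\rangle-8/f-2\sqrt V\big]^2},
\end{equation}
provided the bracket is positive. For $V=0$, $\langle\hat N_\pm\rangle\simeq N/2$ and $1\ll\sigma\ll N$, the choice $f=\sigma/N$ makes the right side asymptotic to $\sigma^2/N^2$. The second-moment readout of refs.~\cite{Zou,Guo} gives $3\sigma^2/N^2$.

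We now compare these results with the closest earlier work. Pezz\`e \textit{et al.} \cite{Pezze} herald macroscopic superpositions from $|N,0\rangle$ by counting one whole mode, which holds about $N/4$ atoms on average. That count commutes with their generator, so the Fisher information averaged over outcomes cannot exceed $2N(N+1)$. Weak outcoupling followed by counting and feed-forward is an idea of Cable and Dowling \cite{Cable,CableBEC}. It builds on the measurement-induced phase of ref.~\cite{Javanainen}. Their two-mode scheme spends a fixed fraction of the particles, partly to make the two branches orthogonal. In our scheme the branches are antipodal by symmetry, and the spent fraction vanishes as $N^{-1/2}$. Parity readout goes back to ref.~\cite{Bollinger}. One-axis twisting also reaches the Heisenberg limit \cite{Molmer}, but it takes of order $N$ collective interaction times. Logarithmic times are possible with engineered sequences of all-to-all couplings \cite{Yin,Shou}. Equation~(\ref{main}) uses only the fixed collisional interaction and one monotonic ramp.

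The exact solution belongs to the family of integrable time-dependent pairing models \cite{Sinitsyn,Yuzbashyan}, and its integral representation is of the known Knizhnik--Zamolodchikov type \cite{SV,Babujian}. Product formulas have been found for driven Tavis--Cummings and BCS models \cite{Sun,Li}, and two-site spin models with up to four levels are solved in ref.~\cite{Barik}. What we add is the application to Eq.~(\ref{H}) and the evaluation of all final probabilities for an arbitrary number of levels.

\section*{Benchmarking the ramp and the interferometer}

Equation~(\ref{exact}) shows that high fidelity is much more expensive than high precision. The fidelity lies between $1-y/(1-y)$ and $(1-y)/(1-y^{N-1/2})$, so keeping it near one at large $N$ requires $\gamma=O(c/N)$. A nearly maximal spin length only requires $\gamma\ll c/\ln N$. This explains why the Fisher information survives fast ramps, as was seen numerically for linear ones \cite{Feldmann,Pezze}. When $h\to0$ and $nh-\ln(1/h)\to\infty$, the whole spectrum takes a simple form (\textit{Methods}):
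\begin{equation}\label{gumbel}
1-\frac lN=\frac{\gamma}{2\pi c}\left[\ln\frac{N\gamma}{4\pi c}+X\right],\qquad {\rm Prob}(X\le x)\to\exp(-e^{-x}).
\end{equation}
In this regime Eq.~(\ref{eps}) is sharp to leading order.

For illustration we insert the values $N=11700$ and $c=2\pi\times2.75$\,Hz of ref.~\cite{Zou}, at first without loss or detection noise. A ramp with $\gamma=2\,{\rm s}^{-1}$ from $17.3c$ to $0.05c$ lasts $2.9$\,s and has $\epsilon\approx0.105$. Equations~(\ref{finite}) and (\ref{double}) then guarantee $F\ge2.3N^2$, which is more than a perfect Dicke state gives with a fixed axis. At this size the tuned ramps of refs.~\cite{Zou,Guo} are faster and leave fewer excitations, and Eq.~(\ref{double}) applies to them as well. For the range $l\ge0.99N$ inferred in ref.~\cite{Zou} it gives $F\ge3.6N^2$. This is 40.2\,dB beyond the SQL, compared with 37.7\,dB for the ideal Dicke interferometer and 40.7\,dB for the Heisenberg limit.

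These ideal figures are out of reach for the apparatus of ref.~\cite{Zou}. One lost or miscounted $m_F=\pm1$ atom reverses the parity, and about 5\% of the atoms are lost there. Equation~(\ref{noisy}) does tolerate such imperfections. The published values are $\sigma=21.4$, $V+\sigma^2=25.51^2$ and $\langle\hat N_\pm\rangle\approx N/2$. With $f=0.02$ they give a predicted gain of at least 5.0\,dB beyond the three-mode SQL. The original readout predicts 1.77\,dB from the same values and was measured at 2.42\,dB. Our scheme needs about 120 pilots to be counted exactly, which is within the range of fluorescence detection \cite{Hume}. It also needs the state and its Larmor phase to be preserved during that count. The predicted gain remains below the 15.6\,dB measured with a different state and a nonlinear readout \cite{Mao}, and we do not claim to improve that experimental record.

In conclusion, the passage of a spin-1 condensate through its QPT is exactly solvable for an exponential ramp. Counting a vanishing fraction of the atoms then turns the prepared state into an asymptotically optimal three-mode probe. A readout that keeps the full factor of two in the presence of counting noise would be the natural next step.

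\section{Methods}

\subsection{Mean spin length}
By Eq.~(\ref{exact}), ${\rm Prob}(J>j)\le1-\prod_{i>j}(1-y^i)\le Yy^{j+1}$, where $Y=1/(1-y)\le1+1/h$. Hence
\begin{equation}
\langle J\rangle=\sum_{j\ge0}{\rm Prob}(J>j)\le\int_0^\infty\min(1,Ye^{-hx})\,dx=\frac{1+\ln Y}{h}.
\end{equation}
Since $l=N-2J$, this is Eq.~(\ref{eps}). For $\epsilon\le1$ it implies $\langle\hat{\bf L}^2\rangle\ge\langle l\rangle^2\ge(1-\epsilon)^2N^2$.

Every factor in Eq.~(\ref{exact}) is at most one. Keeping only the factor $i=1$ gives the upper bound on the fidelity quoted above.

For Eq.~(\ref{gumbel}), set $j=\lfloor[x+\ln(1/h)]/h\rfloor$, so that $y^{j+1}\sim he^{-x}\to0$. The logarithms of the numerators in Eq.~(\ref{exact}) sum to $-[1+o(1)](y^{j+1}-y^{n+1})/(1-y)$, which tends to $-e^{-x}$. Those of the denominators sum to $O(y^n/h)$, which tends to zero.

\subsection{Ramp of finite duration}
In the sector $\hat L_z=0$, let $\hat k=\hat N_{+1}=\hat N_{-1}$ and $\kappa=\langle\hat k\rangle$. In this sector
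\begin{equation}\label{L2}
\hat{\bf L}^2-2N=2(\hat a_1^\dagger\hat a_{-1}^\dagger\hat a_0^2+{\rm h.c.})+2(2\hat N_0-1)\hat k .
\end{equation}
The Cauchy--Schwarz inequality, applied to $\hat a_1|\psi\rangle$ and $\hat a_{-1}^\dagger\hat a_0^2|\psi\rangle$, gives
\begin{equation}\label{CS}
|\langle\hat a_1^\dagger\hat a_{-1}^\dagger\hat a_0^2\rangle|\le N\sqrt{\kappa(\kappa+1)}.
\end{equation}
Along the infinite ramp, consider the shifted energy
\begin{equation}
{\cal E}=2q\kappa-\frac{c}{2N}\big(\langle\hat{\bf L}^2\rangle-2N\big),\qquad \frac{d{\cal E}}{dt}=-2\gamma q\kappa\le0 .
\end{equation}

At early times the state differs from the polar state by $O(1/q)$, up to a phase [Eq.~(\ref{inf})]. Thus ${\cal E}(-\infty)=0$, and ${\cal E}\le0$ throughout. Equations~(\ref{L2}) and (\ref{CS}) then give $(q-c)\kappa\le c\sqrt{\kappa(\kappa+1)}$. For $q>2c$ this means
\begin{equation}
\kappa\le\frac{c^2}{q(q-2c)}.
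\end{equation}
The trace distance from the polar state is at most $\sqrt\kappa$, and it is preserved by unitary evolution. Starting in the polar state at $q_i$ therefore changes $\langle\hat{\bf L}^2\rangle$ at any later time by at most $N(N+1)c/\sqrt{q_i(q_i-2c)}$.

Next we integrate $d{\cal E}/dt$ from the time $t_f$ at which $q=q_f$:
\begin{equation}
\frac{c}{2N}\big(\langle\hat{\bf L}^2\rangle_{t_f}-\langle\hat{\bf L}^2\rangle_\infty\big)=2q_f\kappa(t_f)-\int_{t_f}^\infty2\gamma q\kappa\,dt .
\end{equation}
Both terms on the right lie in $[0,Nq_f]$. Stopping at $q_f$ thus changes $\langle\hat{\bf L}^2\rangle$ by at most $2N^2q_f/c$. The two corrections together give Eq.~(\ref{finite}).

For the ramp used in Eq.~(\ref{main}), $\gamma=2c\ln\lambda/(\lambda\ln N)<c$. Since $1+\ln(1+N/4\pi)\le\ln N$ for $N>16$, we have $\epsilon\le\ln\lambda/(\pi\lambda)$. For $\lambda\ge4$ the last two terms of Eq.~(\ref{finite}) are each at most $2/\lambda$ in size. Hence $\langle\hat{\bf L}^2\rangle\ge N^2[1-(4+\ln\lambda)/\lambda]$. Equation~(\ref{double}) with $f=4/\sqrt N$ now gives the lower bound in Eq.~(\ref{main}). The upper bound holds because the generator has norm at most $N$.

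\subsection{Speed limit}
For any $q(t)$, Eqs.~(\ref{L2}) and (\ref{CS}) give $|\dot\kappa|\le2c\sqrt{\kappa(\kappa+1)}$. Starting from the polar state, this implies $2\kappa+1\le\cosh2ct$. The same two equations give
\begin{equation}
\langle\hat{\bf L}^2\rangle\le2N+4N\sqrt{\kappa(\kappa+1)}+4N\kappa\le4N(2\kappa+1)\le4N\cosh2ct .
\end{equation}
Logarithmic bounds of this kind are known more generally \cite{Chu}.

\subsection{Locating the spin axis}
A prime denotes an operator of the remaining atoms. An overline denotes an expectation value that is also averaged over the pilot outcomes. We show that, for any input state,
\begin{equation}\label{axis}
\overline{\hat N_\pm'-\hat Q_\varphi'}\le2(1-f)\left(\frac4f+\langle|\hat L_z|\rangle\right).
\end{equation}

All operators involved conserve the total number $R$ of $m_F=\pm1$ atoms, pilots included. We may therefore fix $R$, and the case $R=0$ is trivial. Let $B=R^2-\langle\hat L_z^2\rangle$ for the input state in this sector. The normal-ordered form of $\hat Q_0^2+\hat Q_{\pi/4}^2$ is $4\hat N_{+1}\hat N_{-1}$, whose mean is $B$.

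The analyzers are initially empty. In a normal-ordered moment, each $m_F=\pm1$ mode operator of an analyzer can thus be replaced by $\sqrt{f/2}$ times the input operator. For the remaining atoms the factor is $\sqrt{1-f}$. By the definition of $\varphi$, we also have $|D|\hat Q_\varphi'=D_1\hat Q_0'+D_2\hat Q_{\pi/4}'$. It follows that
\begin{align}
\overline{\hat N_\pm'}&=(1-f)R,\nonumber\\
\overline{|D|\hat Q_\varphi'}&=(1-f)\frac f2B,\label{moments}\\
\overline{|D|^2\hat N_\pm'}&=(1-f)\left[\frac{f^2}{4}B(R-2)+fR(R-1)\right].\nonumber
\end{align}
The last term arises because normal ordering $D_1^2+D_2^2$ produces the total pilot number.

For $\rho\ge0$ and $|t|\le1$ one has $1-t\le2(1-2\rho t+\rho^2)$. Both sides are linear in $t$, and at $t=1$ and $t=-1$ the differences are $2(1-\rho)^2$ and $4\rho+2\rho^2$. For each pilot outcome, $\hat Q_\varphi'$ commutes with $\hat N_\pm'$ and $|\hat Q_\varphi'|\le\hat N_\pm'$. Therefore
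\begin{equation}
\hat N_\pm'-\hat Q_\varphi'\le2\big(\hat N_\pm'-2\rho\,\hat Q_\varphi'+\rho^2\hat N_\pm'\big).
\end{equation}
We take $\rho=2|D|/(fR)$ and average with Eq.~(\ref{moments}):
\begin{equation}
\overline{\hat N_\pm'-\hat Q_\varphi'}\le2(1-f)\left[R-\frac{2B}{R}+\frac{B(R-2)}{R^2}+\frac{4(R-1)}{fR}\right]\le2(1-f)\left[\frac{\langle\hat L_z^2\rangle}{R}+\frac4f\right].
\end{equation}
Finally $\hat L_z^2/R\le|\hat L_z|$, and averaging over $R$ proves Eq.~(\ref{axis}).

\subsection{Parity readout}
Let $\hat b$ annihilate a remaining atom with zero spin projection along the axis $\varphi$. Then $\hat b^\dagger\hat b=(\hat N_\pm'-\hat Q_\varphi')/2$. For an input with $\hat L_z=0$, Eq.~(\ref{axis}) gives $\overline{\hat b^\dagger\hat b}\le4(1-f)/f$.

With a suitable phase of $\hat b$, the perpendicular spin component is $\hat L_{\varphi+\pi/2}'=i(\hat b^\dagger\hat a_0-\hat a_0^\dagger\hat b)$. Adding the nonnegative operator $(\hat b^\dagger\hat a_0+{\rm h.c.})^2$ to its square gives
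\begin{equation}
(\hat L_{\varphi+\pi/2}')^2\le4\hat b^\dagger\hat b\,\hat N_0+2(\hat b^\dagger\hat b+\hat N_0)\le4N\hat b^\dagger\hat b+2N .
\end{equation}
The mean of the right side is at most $16N(1-f)/f+2N\le16N/f$.

The operator $\hat L_x^2+\hat L_y^2$ is the sum of $2\hat N_0+\hat N_\pm$ and a normal-ordered part that is of second degree in the $m_F=\pm1$ mode operators. Outcoupling therefore changes its mean to $(1-f)\langle\hat{\bf L}^2\rangle+2f\langle\hat N_0\rangle$. Subtracting the perpendicular component, we obtain
\begin{equation}\label{along}
\overline{(\hat L_\varphi')^2}\ge(1-f)\langle\hat{\bf L}^2\rangle-\frac{16N}{f}.
\end{equation}

The input contains an even number of $m_F=\pm1$ atoms. Once the pilots are counted, the remaining atoms have a known value of the parity $(-1)^{\hat N_\pm'}$. This parity anticommutes with $\hat L_\varphi'$. The rotation therefore multiplies its mean by $\langle\cos2\theta\hat L_\varphi'\rangle$, and the total count is odd with probability
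\begin{equation}
P(\theta)=\overline{\sin^2(\theta\hat L_\varphi')}.
\end{equation}
As $\theta\to0$, the Fisher information $(dP/d\theta)^2/[P(1-P)]$ tends to $4\,\overline{(\hat L_\varphi')^2}$. With Eq.~(\ref{along}) this proves Eq.~(\ref{double}).

Spin mixing at $q=0$ commutes with both the parity and $\hat L_\varphi'$. It may thus continue while the pilots are being counted, without changing $P(\theta)$.

\subsection{Readout with detection noise}
The commutator $i[\hat Q_{\varphi+\pi/4},\hat L_z]=-2\hat Q_\varphi$ shows that the mean signal has slope $-2\overline{\hat Q_\varphi'}$ at $\theta=0$. Equation~(\ref{axis}) and $\langle|\hat L_z|\rangle\le\sqrt V$ give
\begin{equation}
\overline{\hat Q_\varphi'}\ge(1-f)\big[\langle\hat N_\pm\rangle-8/f-2\sqrt V\big].
\end{equation}
The outcoupling is binomial, so the variance of $\hat L_z'$ is at most $(1-f)^2V+f(1-f)\langle\hat N_\pm\rangle$. Adding $\sigma^2$ and dividing by the squared slope gives Eq.~(\ref{noisy}).

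\section{Supporting Information}

\subsection{The ramp as a differential equation for polynomials}
Here we derive Eq.~(\ref{exact}). Let $K_+=\hat a_0^{\dagger2}/2-\hat a_1^\dagger\hat a_{-1}^\dagger$, $K_-=K_+^\dagger$ and $M=K_+K_-$. Then $\hat{\bf L}^2=N(N+1)-4M$. Up to a multiple of the identity,
\begin{equation}
H=\frac{2c}{N}M+2q\hat k .
\end{equation}
We represent the state $(\hat a_0^{\dagger2}/2)^{n-k}(-\hat a_1^\dagger\hat a_{-1}^\dagger)^k(\hat a_0^\dagger)^{N-2n}|{\rm vac}\rangle$ by the monomial $x_0^{n-k}x_1^k$. In this representation
\begin{equation}
K_+=x_0+x_1,\qquad K_-=x_0\partial_0^2+\alpha\partial_0+x_1\partial_1^2+\beta\partial_1,\qquad\hat k=x_1\partial_1 ,
\end{equation}
where $\alpha=N-2n+\frac12$ and $\beta=1$. The polar state is $e_0=x_0^n$, and we scale the inner product so that $\|e_0\|=1$. The diagonal element of $M$ on this state is $M_{00}=n(n-1+\alpha)$.

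For the ramp (\ref{ramp}), the Schr\"odinger equation becomes
\begin{equation}\label{ode}
z\frac{d\Psi}{dz}=(z\hat k-\mu M)\Psi,\qquad z=\frac{2iq}{\gamma},\qquad\mu=-i\nu,\qquad\nu=\frac{2c}{N\gamma}.
\end{equation}
Thus $y=e^{-2\pi\nu}$. We treat $(\mu,\alpha,\beta)$ as complex parameters. We first solve the problem for convenient real values and then continue to the physical ones.

For $0\le j\le n$ we write
\begin{equation}
p=n-j,\qquad\delta=\alpha+\beta+2p .
\end{equation}
If $\beta\notin\{0,-1,\dots,1-n\}$, the equation $K_-u_p=0$ has a unique homogeneous solution $u_p=x_0^p+\dots$ of degree $p$. Indeed, the coefficients $u_{p,r}$ of $x_0^{p-r}x_1^r$ obey
\begin{equation}
(r+1)(r+\beta)\,u_{p,r+1}=-(p-r)(p-r-1+\alpha)\,u_{p,r}.
\end{equation}
On polynomials of degree $d$ one has $[K_-,K_+]=2d+\alpha+\beta$. Hence $w_j=K_+^ju_p$ is an eigenvector of $M$, with eigenvalue
\begin{equation}
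E_j=j(\delta+j-1)=j(\alpha+\beta+2n-j-1).
\end{equation}
Its $x_0^n$ coefficient is one. For physical parameters $E_j=j(N+\frac12-j)$, so $w_j\propto|N-2j,0\rangle$.

\subsection{Solutions at the two ends of the ramp}
We first construct the solution that starts in the polar state. Substitute $\Psi=z^{-\mu M_{00}}(1+S/z)\phi$, where $S_{kk'}=\mu M_{kk'}/(k-k')$ for $k\ne k'$ and $S_{kk}=0$. This removes the off-diagonal terms of order $1/z$:
\begin{equation}
\frac{d\phi}{dz}=\left[\hat k-\frac{\mu(M_{\rm diag}-M_{00})}{z}+{\cal R}(z)\right]\phi,\qquad{\cal R}(z)=O(z^{-2}).
\end{equation}
For ${\rm Re}\,z\ge0$ and large $|z|$, consider the integral equation
\begin{equation}
\phi(z)=e_0-\int_0^\infty e^{-\hat kr}\left(1+\frac rz\right)^{\mu(M_{\rm diag}-M_{00})}{\cal R}(z+r)\,\phi(z+r)\,dr .
\end{equation}
The diagonal factor in front of ${\cal R}$ is bounded, locally uniformly in the parameters. Also $\int_0^\infty|z+r|^{-2}dr\le\pi/(2|z|)$. Iteration therefore converges to a unique bounded solution. It gives a solution of Eq.~(\ref{ode}) that is entire in $(\mu,\alpha,\beta)$ and satisfies
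\begin{equation}\label{inf}
\Psi=z^{-\mu M_{00}}\,[e_0+O(1/z)],\qquad|\arg z|\le\pi/2 .
\end{equation}
Any solution with $z^{\mu M_{00}}\Psi\to e_0$ on the positive real axis obeys the same integral equation there, so it equals $\Psi$. For physical parameters and $\arg z=\pi/2$, $\Psi$ is the state we want, up to a constant normalization.

Next we expand $\Psi$ at $z=0$. Let $\Omega\subset\mathbb C^3$ be the set of parameters for which $\beta\notin\{0,\dots,1-n\}$, the $E_j$ are distinct, and no $\mu(E_i-E_j)$ is a nonzero integer. Its complement is the zero set of a nonzero entire function, so $\Omega$ is connected. It contains the physical parameters, and also the point with the same $\alpha,\beta$ and $\mu=0$. On $\Omega$, the Frobenius method gives a basis of solutions that is holomorphic in the parameters, and
\begin{equation}\label{zero}
\Psi=\sum_{j=0}^nC_j\,z^{-\mu E_j}\,[w_j+O(z)]
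\end{equation}
with coefficients $C_j$ holomorphic on $\Omega$.

\subsection{Integral representation}
Let $\mu>0$, $\alpha>0$, $\beta<0$ and $z>0$. Write $\Delta(s)=\prod_{i<i'}(s_i-s_{i'})$, and define
\begin{equation}
W=|\Delta(s)|^{2\mu}\prod_{i=1}^ne^{-zs_i}s_i^{\mu\alpha}(1+s_i)^{\mu\beta},\qquad v_i=\frac{x_0}{s_i}+\frac{x_1}{1+s_i},\qquad U=\prod_{i=1}^nv_i .
\end{equation}
Let $U_i$ be the product $U$ with the factor $v_i$ omitted. We claim that $I(z)=\int_{(0,\infty)^n}WU\,d^ns$ solves Eq.~(\ref{ode}).

Since $s_iv_i=K_+-x_1/(1+s_i)$, differentiation gives
\begin{equation}\label{dI}
\frac{dI}{dz}=\hat kI-K_+\int W\sum_iU_i\,d^ns .
\end{equation}
The factor $U_i$ does not depend on $s_i$, and $W$ vanishes at $s_i=0$ and $s_i=\infty$. Integration by parts in $s_i$ thus gives
\begin{equation}
z\int WU_i\,d^ns=\mu\int WU_i\left[\frac{\alpha}{s_i}+\frac{\beta}{1+s_i}+\sum_{i'\ne i}\frac{2}{s_i-s_{i'}}\right]d^ns .
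\end{equation}
Now sum over $i$. The first two terms give $(\alpha\partial_0+\beta\partial_1)U$. In the third term we combine $(i,i')$ with $(i',i)$ and use
\begin{equation}
\frac{v_{i'}-v_i}{s_i-s_{i'}}=\frac{x_0}{s_is_{i'}}+\frac{x_1}{(1+s_i)(1+s_{i'})} .
\end{equation}
The result is $(x_0\partial_0^2+x_1\partial_1^2)U$. Hence $z\int W\sum_iU_i\,d^ns=\mu K_-I$, and Eq.~(\ref{dI}) becomes Eq.~(\ref{ode}).

We need Selberg's integral and its Laguerre limit \cite{Forrester}. For $\mu,a,b>0$, and with $G_\pm(x;r)=\prod_{i=0}^{r-1}\Gamma(\pm\mu(x+i))$, they read
\begin{align}
\int_{(0,1)^r}|\Delta(t)|^{2\mu}\prod_it_i^{\mu a-1}(1-t_i)^{\mu b-1}\,d^rt&=\frac{r!}{\Gamma(\mu)^r}\,\frac{G_+(a;r)\,G_+(b;r)\,G_+(1;r)}{G_+(a+b+r-1;r)},\label{selberg}\\
\Lambda_r(a)\equiv\int_{(0,\infty)^r}|\Delta(s)|^{2\mu}\prod_is_i^{\mu a-1}e^{-s_i}\,d^rs&=\frac{r!}{\Gamma(\mu)^r}\,G_+(a;r)\,G_+(1;r).\label{laguerre}
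\end{align}
Rescaling all $s_i$ by $1/z$ and using dominated convergence, we find $z^{\mu M_{00}}I\to\Lambda_n(\alpha)e_0$ as $z\to+\infty$. Therefore $I=\Lambda_n(\alpha)\Psi$.

\subsection{Connection coefficients}
Fix $j$, and choose real parameters in $\Omega$ with $\mu>0$, $\alpha>2$ and $0<\delta<2$. These form a nonempty open subset of $\mathbb R^3$, on which $\beta<0$. Since $E_i-E_{i-1}=\delta+2(j-i)$, the eigenvalue $E_j$ is strictly the largest. By Eq.~(\ref{zero}),
\begin{equation}
\Lambda_n(\alpha)\,C_j=\lim_{z\to0^+}z^{\mu E_j}\int_{(0,\infty)^n}|\Delta(s)|^{2\mu}\prod_ie^{-zs_i}s_i^{\mu\alpha-1}(1+s_i)^{\mu\beta}\,d^ns ,
\end{equation}
where the integral is the $x_0^n$ coefficient of $I$.

Order the variables as $s_1<\dots<s_n$, which gives a factor $n!$. Rescale the $j$ largest as $s_i=r_i/z$. For $i'\le p<i$ we have
\begin{equation}
|s_i-s_{i'}|^{2\mu}\le s_i^{2\mu},\qquad(1+s_i)^{\mu\beta}\le s_i^{\mu\beta},\qquad e^{-zs_{i'}}\le1 .
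\end{equation}
In each of these the ratio of the two sides tends to one as $z\to0$. After the replacements, the powers of $z$ cancel against $z^{\mu E_j}$. The integrand is thus bounded by, and converges to, the product of the integrands of $\Lambda_j(\delta)$ and of
\begin{equation}
Z_p=\int_{(0,\infty)^p}|\Delta(s)|^{2\mu}\prod_is_i^{\mu\alpha-1}(1+s_i)^{\mu\beta}\,d^ps .
\end{equation}
The substitution $s=t/(1-t)$ turns $Z_p$ into Eq.~(\ref{selberg}) with $a=\alpha$ and $b=2-\delta$. Both integrals converge, because $0<\delta<2$. Dominated convergence gives $\Lambda_n(\alpha)C_j=\binom nj\Lambda_j(\delta)Z_p$.

Reversing the order of the factors shows that $G_+(2-\delta;p)=G_-(\alpha+\beta+p-1;p)$ and $G_+(\alpha+1-\delta+p;p)=G_-(\beta;p)$. We arrive at
\begin{equation}\label{C}
C_j=\frac{G_+(\delta;j)\,G_+(1;j)\,G_+(\alpha;p)\,G_+(1;p)\,G_-(\alpha+\beta+p-1;p)}{G_+(\alpha;n)\,G_+(1;n)\,G_-(\beta;p)} .
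\end{equation}
Both sides are meromorphic on the connected set $\Omega$ and agree on an open set of real points. They therefore agree throughout $\Omega$.

\subsection{The distribution over Dicke states}
We return to the physical $\alpha$ and $\beta$, for which the $w_j$ are orthogonal and $\langle e_0|w_j\rangle=1$. At $\mu=0$ the solution is $\Psi=e_0$, and Eq.~(\ref{zero}) gives $e_0=\sum_jC_j^{(0)}w_j$, where $C_j^{(0)}=C_j|_{\mu=0}$. Hence $\|w_j\|^2=1/C_j^{(0)}$.

For $\mu=-i\nu$ and $\arg z=\pi/2$ we have $|z^{-\mu E}|^2=y^{E/2}$. Comparing Eqs.~(\ref{inf}) and (\ref{zero}), the final probabilities are
\begin{equation}
P_j=y^{(E_j-M_{00})/2}\,\frac{|C_j|^2}{C_j^{(0)}} .
\end{equation}
Equation~(\ref{C}) has equally many factors $\Gamma(\pm\mu x)$ above and below the line, for each of the two signs. We use
\begin{equation}
|\Gamma(\pm i\nu x)|^2=\frac{2\pi}{\nu x}\,\frac{y^{x/2}}{1-y^x},\qquad\Gamma(\pm\mu x)\sim\pm\frac1{\mu x}\quad(\mu\to0).
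\end{equation}
In the ratio $|C_j|^2/C_j^{(0)}$, each gamma function is then replaced by $y^{x/2}/(1-y^x)$.

The sum of the values $x$ in the numerator, minus their sum in the denominator, is $j\delta+j^2+2p\alpha+2p^2-p-n\alpha-n^2$. Also $E_j-M_{00}=j\delta+j^2+p-n\alpha-n^2$. These two expressions add up to $2\beta j$. With the notation $[x]_r=\prod_{i=0}^{r-1}(1-y^{x+i})$, we obtain
\begin{equation}\label{general}
P_j=y^{\beta j}\,\frac{[\alpha]_n\,[1]_n\,[\beta]_p}{[\delta]_j\,[1]_j\,[\alpha]_p\,[1]_p\,[\alpha+\beta+p-1]_p}.
\end{equation}
The derivation holds for all $\alpha,\beta>0$. It therefore also covers an initial state with $|m|$ extra atoms in one of the modes $m_F=\pm1$ ($\beta=|m|+1$), and the two-mode Lipkin--Meshkov--Glick model ($\beta=1/2$).

For $\beta=1$, Eq.~(\ref{general}) reduces to
\begin{equation}
P_j=y^j\,(1-y^{\alpha+2p})\,\frac{[1]_n\,[\alpha]_n}{[1]_j\,[\alpha]_{n+p+1}} .
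\end{equation}
Define $\Phi_j=[1]_n[\alpha]_n/([1]_j[\alpha]_{n+p})$ and $\Phi_{-1}=0$. The identity
\begin{equation}
(1-y^{\alpha+n+p})-(1-y^j)=y^j(1-y^{\alpha+2p})
\end{equation}
shows that $P_j=\Phi_j-\Phi_{j-1}$. Thus ${\rm Prob}(J\le j)=\Phi_j$, and in particular the probabilities sum to $\Phi_n=1$. Since $\alpha+2n=N+\frac12$, the product $\Phi_j$ is the right side of Eq.~(\ref{exact}).

\end{document}
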